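\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{titlesec}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem*{thm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{runex}{Running Example}

\newcommand{\IG}{\mathsf{IG}}
\newcommand{\RIG}{\mathsf{RIG}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\im}{im}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title{Maximal subgroups of free idempotent generated semigroups over endomorphism monoids of independence algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

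\begin{document}
\maketitle

\begin{abstract}
Let $E$ be the set of idempotent endomorphisms of an independence algebra of finite or infinite rank. We determine all maximal subgroups of the free idempotent generated semigroup over $E$. If the image of $e\in E$ has corank at least $2$, then the maximal subgroup at $e$ is the same as in the semigroup generated by $E$; for an image of finite rank it is the automorphism group of the image. In particular, for $n\times n$ matrices over a division ring $Q$ the group in rank $r$ is $\GL_r(Q)$ for all $r\le n-2$. This was previously known for $r=1$ and for $r<n/3$.
\end{abstract}

\section{Introduction and statement of the Main Theorem}
\label{sec:intro}

Write $E=E(S)$ for the set of idempotents of a semigroup $S$, and $\gen{E}$ for the subsemigroup that they generate. This subsemigroup is often large. It contains every non-invertible transformation of a finite set \cite{Howie}, and every singular matrix over a field. Fountain and Lewin \cite{FL1} gave a common proof of these facts in the setting of \emph{independence algebras} \cite{Gould}, a class that includes sets, pointed sets, free $G$-acts, vector spaces and affine spaces.

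Keeping only those products of idempotents that are recorded in the biordered set $E$ leads to Nambooripad's \emph{free idempotent generated semigroup} \cite{Nam}:
\begin{equation}
\label{eq:IG}
\IG(E)=\bigl\langle\, \ol e\ (e\in E) \bigm| \ol e\,\ol f=\ol{ef}\ \ (e,f\in E,\ \{e,f\}\cap\{ef,fe\}\neq\emptyset)\,\bigr\rangle .
\end{equation}
Let $\phi:\IG(E)\to\gen E$ be the homomorphism $\ol e\mapsto e$, and let $H_e$ be the maximal subgroup of $\IG(E)$ with identity $\ol e$. The groups $H_e$ need not be free \cite{BMM1}, and in fact they can be arbitrary \cite{GR1}. The problem is therefore to compute them for the semigroups that one meets in practice.

Gray and Ru\v{s}kuc \cite{GR2} did this for the full transformation monoid $T_n$: if $e$ has rank $r\le n-2$, then $H_e\cong S_r$. In the same range of ranks, Dolinka \cite{Dol} obtained $S_r$ for partial transformations, and Dolinka, Gould and Yang \cite{DGY} obtained $G\wr S_r$ for free $G$-acts. Less is known for the matrix monoid $M_n(Q)$ over a division ring. Brittenham, Margolis and Meakin \cite{BMM2} settled the case $r=1$, $n\ge3$, and conjectured that $H_e\cong\GL_r(Q)$ for $r\le n/2$. Dolinka and Gray \cite{DG} proved this for $r<n/3$, and the higher ranks are listed as an open problem in \cite{EGMR}. For general independence algebras, Yang and Gould \cite{YG} treated idempotents of rank $1$ in algebras of finite rank $n\geq 3$ without constants.

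Here we solve the problem for every idempotent endomorphism of every independence algebra. For an independence algebra $B$ and an infinite cardinal $\kappa$, let $\Aut_\kappa B$ be the group generated by those automorphisms of $B$ that fix pointwise some subalgebra of corank less than $\kappa$. It is the whole of $\Aut B$ when $B$ has rank less than $\kappa$.

\begin{thm}
Let $A$ be an independence algebra, let $E=E(\End A)$, and let $e\in E$ have image $B$ of rank $r$ and corank $c$. Let $\kappa$ be the least infinite cardinal greater than $c$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $c\ge2$, then $\phi$ maps $H_e$ isomorphically onto the maximal subgroup of $\gen E$ containing $e$, and $H_e\cong\Aut_\kappa B$. In particular, $H_e\cong\Aut B$ if $r$ is finite or $r\le c$.
\item If $c=1$ then $H_e$ is free, and if $c=0$ then $H_e$ is trivial.
\end{enumerate}
\end{thm}

Taking $A$ to be a vector space or a set gives the next two statements.

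\begin{cor}
\label{cor:linear}
If $Q$ is a division ring and $e\in M_n(Q)$ is an idempotent of rank $r$, where $1\le r\le n-2$, then $H_e\cong\GL_r(Q)$.
\end{cor}

\begin{cor}
Let $e$ be an idempotent in the full transformation monoid of any set, and suppose that its image $B$ omits $c\ge2$ points. Then $H_e$ is isomorphic to the group of permutations of $B$ that move finitely many points if $c$ is finite, or at most $c$ points if $c$ is infinite.
\end{cor}

The bound $c\ge2$ cannot be lowered, since $\Aut_\kappa B$ contains an involution as soon as $r\geq 2$. The method also applies to rings that are not division rings.

\begin{theorem}
\label{thm:rings}
Let $R$ be a non-zero ring with identity, let $1\le r\le n-2$, and let $e=\operatorname{diag}(I_r,0)\in M_n(R)$. Suppose that $R$ is a Euclidean domain, or that $R$ has stable rank $s$ and $r\le n-s-1$. Then the maximal subgroup $H_e$ of $\IG(E(M_n(R)))$ is isomorphic to $\GL_r(R)$.
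\end{theorem}

Thus all $r\le n-2$ are covered for $\mathbb Z$, and for all semilocal rings (where $s=1$), finite rings among them.

Section \ref{sec:ingr} sets up the tools and Section \ref{sec:outline} outlines the argument, which occupies Sections \ref{sec:sc}--\ref{sec:rings}. We do not manipulate a presentation of $H_e$. As in \cite{BMM2}, the task is reduced to showing that a certain $2$-complex is simply connected. The point that makes all ranks accessible is the choice of complex. Ours is built from independent $r$-tuples alone, and it can be analysed by forgetting one coordinate at a time. For finite $r$ the proof of (i) is self-contained and does not use the special cases listed above. For infinite $r$ we also use Urbanik's classification of independence algebras.

\section{Ingredients of the proof}
\label{sec:ingr}

Maps act on the right. Algebras are non-empty, but the subalgebra $\gen\emptyset$ of constants may be empty.

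\subsection{Independence algebras}

An algebra $A$ has the \emph{exchange property} if $a\in\gen{X\cup\{b\}}\setminus\gen X$ implies $b\in\gen{X\cup\{a\}}$. A family of elements is \emph{independent over} a subalgebra $D$ if no member lies in the subalgebra generated by $D$ and the other members. It is \emph{independent} if this holds for $D=\gen\emptyset$, and a \emph{basis} is an independent generating family. An \emph{independence algebra} is an algebra with the exchange property in which every map from a basis into the algebra extends to an endomorphism.

Non-empty subalgebras of an independence algebra $A$ are again independence algebras, and $\End A$ is regular. We also use the following standard facts; see \cite{Gould}.
\begin{enumerate}[label=\textsf{(I\arabic*)}]
\item\label{I1} The sets independent over $D$ form a finitary matroid, whose rank is called the \emph{corank} of $D$. Coranks add along chains of subalgebras. A well-ordered family is independent over $D$ if each member lies outside the subalgebra generated by $D$ and its predecessors.
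\item\label{I2} Let $B$ be a non-empty subalgebra, and let $Y$ be independent over $D$. Any homomorphism $D\to B$ and any map $Y\to B$ have a common extension to a homomorphism $A\to B$.
\end{enumerate}

\subsection{Running example}

We illustrate the constructions with the smallest case of Corollary \ref{cor:linear} that is not covered by \cite{BMM2,DG}. Here $A=\mathbb F_2^4$ has basis $b_1,\dots,b_4$, and $e$ is the coordinate projection onto $B=\gen{b_1,b_2}$. There are $560$ idempotents of rank $2$, and the claim is that $H_e\cong\GL_2(\mathbb F_2)$.

\subsection{Sections, retractions and walks}
\label{sec:walks}

In this subsection $A$ is an arbitrary algebra, $e\in E=E(\End A)$ and $B=Ae$. Write $e=\pi\iota$, where $\pi:A\to B$ and $\iota:B\to A$ is the inclusion. The maximal subgroup of $\End A$ containing $e$ is $\{\pi g\iota: g\in\Aut B\}$, and we identify it with $\Aut B$.

For homomorphisms $x:B\to A$ and $p:A\to B$ we write $x\perp p$ if $xp=1_B$. We then call $x$ a \emph{section} (of $p$) and $p$ a \emph{retraction} (of $x$). In this case $px$ is an idempotent with image $Bx$. If $x,y\perp p$ and $x\perp q$, then \eqref{eq:IG} contains the relations
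\[
\ol{px}\;\ol{py}=\ol{py},\qquad \ol{px}\;\ol{qx}=\ol{px}.
\]
By the second of these, the left ideal $\Omega_x=\IG(E)\,\ol{px}$ depends only on $x$. Define
\[
\tau_p(x,y):\Omega_x\to\Omega_y,\qquad s\mapsto s\,\ol{py}.
\]
By the first relation, for $x,y,z\perp p$ we have
\begin{equation}
\label{eq:cocycle}
\tau_p(x,x)=1,\qquad \tau_p(x,y)\,\tau_p(y,z)=\tau_p(x,z).
\end{equation}
So these maps are bijections. They commute with left multiplication.

A \emph{walk} from $x^0$ to $x^m$ is a sequence $\gamma=(x^0,p^1,x^1,\dots,p^m,x^m)$ with $x^{t-1},x^t\perp p^t$ for all $t$. Let $\tau(\gamma):\Omega_{x^0}\to\Omega_{x^m}$ be the composite of the maps $\tau_{p^t}(x^{t-1},x^t)$. If $x^0=\iota$, then
\begin{equation}
\label{eq:walk}
\ol e\,\tau(\gamma)=\ol e\;\ol{p^1x^1}\cdots\ol{p^mx^m},\qquad e\,(p^1x^1)\cdots(p^mx^m)=\pi x^m .
\end{equation}
We say that $e$ is \emph{flat} if $\tau(\gamma)=1$ for every walk $\gamma$ from $\iota$ to $\iota$, and we put
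\[
G_e=\{g\in\Aut B:\text{there is a walk from $\iota$ to $g\iota$}\}.
\]

\begin{lemma}
\label{lem:eps}
Let $x\perp p$, and let $\eps\in E$ satisfy $\eps p=p$. Then $x\eps\perp p$, and $\tau_p(x,x\eps)$ is right multiplication by $\ol\eps$.
\end{lemma}

\begin{proof}
We have $x\eps p=xp=1_B$. Since $\eps(px)=px$, the relation $\ol{px}\,\ol\eps=\ol{px\eps}$ belongs to \eqref{eq:IG}. Hence $s\,\ol\eps=s\,\ol{px}\,\ol\eps=s\,\ol{px\eps}$ for all $s\in\Omega_x$.
\end{proof}

The next lemma is a version of an argument of FitzGerald \cite{Fitz}.

\begin{lemma}
\label{lem:fitz}
Suppose that $e_1,\dots,e_m\in E$ and $ee_1\cdots e_m=\pi g\iota$, where $g\in\Aut B$. Then $\ol e\,\ol e_1\cdots\ol e_m=\ol e\,\tau(\gamma)$ for some walk $\gamma$ from $\iota$ to $g\iota$.
\end{lemma}

\begin{proof}
Put $x^t=\iota e_1\cdots e_t$ and $p^t=e_t\cdots e_m\pi g^{-1}$. Since $\iota e=\iota$, we have $x^m=g\iota$. Therefore $x^{t-1}p^t=x^m\pi g^{-1}=1_B$. Also $e_tp^t=p^t$ and $x^{t-1}e_t=x^t$. Now apply Lemma \ref{lem:eps} for $t=1,\dots,m$.
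\end{proof}

\begin{prop}
\label{prop:flat}
The maximal subgroup of $\gen E$ containing $e$ is $G_e$, and $\phi$ maps $H_e$ onto it. If $e$ is flat, then this map is an isomorphism.
\end{prop}

\begin{proof}
The group $H_e\phi$ lies in the maximal subgroup of $\gen E$ containing $e$, which lies in $G_e$ by Lemma \ref{lem:fitz}. Conversely, let $\gamma$ be a walk from $\iota$ to $g\iota$, and put $w=\ol e\,\tau(\gamma)$. By \eqref{eq:walk}, $w\phi=\pi g\iota$. Since $g\iota\perp\pi g^{-1}$ and $(\pi g^{-1})(g\iota)=e$, we have $\Omega_{g\iota}=\Omega_\iota=\IG(E)\,\ol e$. Thus $w\in\ol e\,\IG(E)\,\ol e$, and right multiplication by $w$ is the bijection $\tau(\gamma)$ of $\Omega_\iota$. By surjectivity, $vw=\ol e$ for some $v\in\Omega_\iota$, and we may replace $v$ by $\ol e v$. Then $(wv)w=\ol e\,w$, so $wv=\ol e$ by injectivity. Hence $w\in H_e$.

If $w\in H_e$ and $w\phi=e$, then Lemma \ref{lem:fitz} gives $w=\ol e\,\tau(\gamma)$ for a walk $\gamma$ from $\iota$ to $\iota$. For flat $e$ this means that $w=\ol e$.
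\end{proof}

\subsection{Singular squares}

Now let $A$ be an independence algebra, and fix a basis $(b_j)_{j\in\Lambda}$ of $B$. We identify a homomorphism $x:B\to A$ with the family of elements $x_j=b_jx$. Part (ii) below is a form of the fact that rectangular bands of idempotents are singular squares; compare \cite{BMM2,GR2,YG}.

\begin{lemma}
\label{lem:square}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sections are precisely the independent families $(x_j)_{j\in\Lambda}$.
\item If $x$ and $y$ have a common retraction, then there is $\eps\in E$ such that $x\eps=y$ and $\eps p=p$ for every common retraction $p$. Consequently $\tau_p(x,y)$ does not depend on $p$.
\item If $x$ and $y$ have a common retraction, then $Bx$ and $By$ have the same corank.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An independent family has a retraction by \ref{I2}. Conversely, a retraction would carry a dependence among the $x_j$ to one among the $b_j$.

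(ii) Let $C=\gen{Bx\cup By}$. Choose $J\subseteq\Lambda$ so that the $y_j$ ($j\in\Lambda$) and the $x_j$ ($j\in J$) form a basis of $C$, and extend this to a basis of $A$. Let $\eps$ send $x_j$ to $y_j$ for $j\in J$ and fix all other elements of this basis. Then $\eps$ is idempotent. If $x,y\perp p$, then evaluation on the bases shows that $\eps p=p$ and that $\eps$ agrees with $py$ on $C$. Hence $x\eps=xpy=y$. The last assertion follows from Lemma \ref{lem:eps}.

(iii) Keep $C$, $J$ and $p$ as above. The elements $x_j,y_j$ ($j\in J$) are independent. For $k\notin J$, the element $x_k$ is not in the subalgebra generated by the $x_j$ ($j\neq k$) and the $y_j$ ($j\in J$), because $p$ maps that subalgebra into $\gen{b_j:j\ne k}$. By \ref{I1}, $(y_j)_{j\in J}$ is independent over $Bx$. So the corank of $Bx$ in $C$ is at least $|J|$, which is the corank of $By$ in $C$. By symmetry these coranks are equal, and we add to both the corank of $C$ in $A$.
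\end{proof}

\subsection{Complexes of frames}

Let $\Delta$ be a simplicial complex, with $\emptyset$ counted as a face. The \emph{link} $\Lk\sigma$ of a face $\sigma$ consists of the faces $\rho$ disjoint from $\sigma$ with $\rho\cup\sigma\in\Delta$. For finite $k\ge0$ define a $2$-complex $X_k(\Delta)$ as follows. For $d\in\{0,1,2\}$, its $d$-cells are the products of simplices $\sigma_1\times\dots\times\sigma_k$, where the $\sigma_j$ are non-empty and pairwise disjoint, and their union is a face with $k+d$ elements. The complex $X_0(\Delta)$ is a point.

Thus a vertex of $X_k(\Delta)$ is an ordered face $(x_1,\dots,x_k)$, which we call a \emph{frame}. Two frames are adjacent if they differ in exactly one coordinate and their union is a face. The $2$-cells are triangles, in which one coordinate varies, and squares, in which two coordinates vary.

We shall need the following condition on $\Delta$, in which connected spaces are understood to be non-empty.
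\begin{itemize}
\item[$(\mathsf L_r)$] The link of a face $\sigma$ is simply connected if $|\sigma|\le r-1$, connected if $|\sigma|=r$, and has a vertex if $|\sigma|=r+1$.
\end{itemize}

\begin{runex}
Let $\Delta$ consist of the linearly independent subsets of $\mathbb F_2^4$. Then $X_2(\Delta)$ has $210$ vertices, each of degree $24$. The paths
\[
(b_1,b_2),\ (b_3,b_2),\ (b_3,b_1),\ (b_2,b_1)\qquad\text{and}\qquad (b_1,b_2),\ (b_3,b_2),\ (b_1+b_2,b_2)
\]
show that $G_e$ contains two generators of $\GL_2(\mathbb F_2)$. For their common first edge, the idempotent $\eps$ of Lemma \ref{lem:square} can be taken to send $b_1$ to $b_3$ and to fix $b_2,b_3,b_4$.
\end{runex}

\section{Outline of the proof}
\label{sec:outline}

By Proposition \ref{prop:flat}, part (i) of the Main Theorem amounts to showing that $e$ is flat and that $G_e=\Aut_\kappa B$. The steps are as follows.
\begin{enumerate}[label=\textsf{(P\arabic*)}]
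\item Condition $(\mathsf L_r)$ implies that $X_r(\Delta)$ is simply connected, and it holds for matroids of rank at least $r+2$. (Section \ref{sec:sc}.)
\item For finite $r$, every walk can be refined to an edge path in $X_r(\Delta)$, and $\tau$ is trivial around each $2$-cell. This proves (i) for finite $r$. (Section \ref{sec:finite}.)
\item For infinite $r$, we first prove flatness when $r\le c$ by putting sections in general position. We then reduce the remaining cases to those already treated, and compute $G_e$. (Section \ref{sec:infinite}.)
\item Part (ii) follows from the absence of singular squares. (Section \ref{sec:corank1}.)
\end{enumerate}
Step \textsf{(P2)} is carried out for arbitrary algebras, which allows us to deduce Theorem \ref{thm:rings} in Section \ref{sec:rings}.

\section{Simple connectivity of the complex of frames}
\label{sec:sc}

When $\Delta$ is a simplex with $n$ vertices, $X_r(\Delta)$ is the $2$-skeleton of the complex $\operatorname{Hom}(K_r,K_n)$, whose homotopy type was found by Babson and Kozlov \cite{BK}. The proof below is a low-dimensional fibre argument in the manner of Quillen \cite{Quillen}.

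\begin{lemma}
\label{lem:sc}
If $\Delta$ satisfies $(\mathsf L_r)$, then $X_r(\Delta)$ is simply connected.
\end{lemma}

\begin{proof}
Write $X_k=X_k(\Delta)$. We prove by induction that $X_k$ is simply connected for $0\le k\le r$. This is clear for $k=0$, so let $k\geq 1$. We use the same letter for a frame and its underlying face.

For a vertex $u$ of $X_{k-1}$, let $F_u$ be the subcomplex of $X_k$ formed by the cells $u\times\rho$. It is a copy of the $2$-skeleton of $\Lk u$, and so is simply connected. Choose a vertex $u^*$ in $F_u$. Each vertex of $X_k$ lies in exactly one $F_u$. Each edge of $X_k$ either lies in some $F_u$, or joins $(u,a)$ to $(v,a)$, where $uv$ is an edge of $X_{k-1}$ and $a$ is a vertex of $\Lk(u\cup v)$.

For such $u,v,a$, consider a path that runs in $F_u$ from $u^*$ to $(u,a)$, crosses to $(v,a)$, and runs in $F_v$ to $v^*$. Its homotopy class $[u,v]_a$ is well defined, because $F_u$ and $F_v$ are simply connected. If $aa'$ is an edge of $\Lk(u\cup v)$, then $(u,a)$, $(v,a)$, $(v,a')$, $(u,a')$ are the corners of a square of $X_k$, and so $[u,v]_a=[u,v]_{a'}$. Since $|u\cup v|=k\le r$, this link is connected. Each oriented edge $uv$ of $X_{k-1}$ therefore determines a single class $[u,v]$, and $[v,u]=[u,v]^{-1}$.

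Let $\omega$ be a $2$-cell of $X_{k-1}$. Its underlying face has $k+1\le r+1$ elements, so the link of this face has a vertex $a$. Then $\omega\times\{a\}$ is a $2$-cell of $X_k$. Using this $a$ for all edges of $\omega$, we see that the product of the classes $[u,v]$ around $\omega$ is trivial.

It follows that $X_k$ is connected, and that $uv\mapsto[u,v]$ induces a homomorphism $\pi_1(X_{k-1},u_0)\to\pi_1(X_k,u_0^*)$ for any vertex $u_0$. Every closed edge path at $u_0^*$ is homotopic to a product of classes $[u,v]$, so this homomorphism is onto. Its domain is trivial by induction.
\end{proof}

The next lemma is a well-known consequence of the shellability of matroid complexes \cite{Bj}. We include a proof that also covers infinite matroids.

\begin{lemma}
\label{lem:matroid}
The complex of finite independent sets of a finitary matroid of rank at least $r+2$ satisfies $(\mathsf L_r)$.
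\end{lemma}

\begin{proof}
The link of $\sigma$ is the complex of the contraction by $\sigma$, whose rank is at least $r+2-|\sigma|$. So it suffices to show that a matroid complex has a vertex in rank at least $1$, is connected in rank at least $2$, and is simply connected in rank at least $3$. The first claim is clear. The second holds because the $1$-skeleton is complete multipartite, the parts being the parallel classes.

For the third, fix a vertex $a$, with parallel class $P$ and link $L$. Then $L$ is connected, it contains every vertex outside $P$, and it is the link of every member of $P$. The join of the discrete set $P$ with $L$ is thus a simply connected subcomplex containing all vertices. Let $uv$ be an edge outside this subcomplex. Then $u,v\notin P$, and $a$ lies in the span of $\{u,v\}$. For $w$ outside this span, $uvw$ is a triangle, and $uw$ and $wv$ are edges of $L$. Hence every closed path can be deformed into the subcomplex.
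\end{proof}

\section{Idempotents of finite rank}
\label{sec:finite}

\begin{prop}
\label{prop:criterion}
Let $A$ be any algebra, and let $e\in E(\End A)$ have image $B$ generated by $b_1,\dots,b_r$, where $r\ge1$. Identify each homomorphism $x:B\to A$ with $(b_1x,\dots,b_rx)$. Suppose that $\Delta$ is a simplicial complex, with vertices in $A$, that satisfies $(\mathsf L_r)$ and the following conditions.
\begin{enumerate}[label=\textup{\textsf{(C\arabic*)}}]
\item\label{C1} The vertices of $X_r(\Delta)$ are precisely the sections, and every map from a face of $\Delta$ to $\{b_1,\dots,b_r\}$ extends to a homomorphism $A\to B$.
\item\label{C2} For each edge $xy$ of $X_r(\Delta)$ there is an idempotent $\eps\in\End A$ such that $x\eps=y$ and $\eps p=p$ for all common retractions $p$ of $x$ and $y$.
\item\label{C3} The sections of any one retraction induce a connected subgraph of $X_r(\Delta)$.
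\end{enumerate}
Then $e$ is flat and $G_e=\Aut B$. Hence $H_e\cong\Aut B$.
\end{prop}

\begin{proof}
For any cell $\sigma_1\times\dots\times\sigma_r$, condition \ref{C1} provides a homomorphism $A\to B$ that maps each $\sigma_j$ to $b_j$. It is a common retraction of all vertices of the cell. In particular, the ends of an edge $xy$ have a common retraction $p$, and by \ref{C2} and Lemma \ref{lem:eps} the map $\tau(x,y)=\tau_p(x,y)$ does not depend on $p$. By \eqref{eq:cocycle}, the composite of these maps around any $2$-cell is the identity. By Lemma \ref{lem:sc}, so is their composite around any closed edge path.

Now take a walk from $\iota$ to $\iota$. By \ref{C3}, each step $(x,p,y)$ can be replaced by an edge path from $x$ to $y$ through sections of $p$. By \eqref{eq:cocycle}, the composite along this path is $\tau_p(x,y)$. So $e$ is flat. Finally, $g\iota$ is a section for every $g\in\Aut B$, and $X_r(\Delta)$ is connected, so $G_e=\Aut B$.
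\end{proof}

\begin{lemma}
\label{lem:finite}
If $A$ is an independence algebra, $r$ is finite and $c\ge2$, then $e$ is flat and $G_e=\Aut B$.
\end{lemma}

\begin{proof}
If $r=0$, then $\iota$ is the only section and $\Aut B$ is trivial, so there is nothing to prove. Otherwise let $\Delta$ be the complex of finite independent subsets of $A$. It satisfies $(\mathsf L_r)$ by Lemma \ref{lem:matroid}, and it satisfies \ref{C1} and \ref{C2} by \ref{I2} and Lemma \ref{lem:square}.

For \ref{C3}, let $x,y\perp p$. Every tuple $(y_1,\dots,y_j,x_{j+1},\dots,x_r)$ is a section of $p$, so we may assume that $x$ and $y$ differ in exactly one coordinate $j$. The map $p$ is injective on $Bx$ and $y_jp=x_jp$, so $y_j\notin Bx$. Hence $\{x_1,\dots,x_r,y_j\}$ is independent, and $xy$ is an edge.
\end{proof}

This proves part (i) of the Main Theorem for finite $r$, and with it Corollary \ref{cor:linear}.

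\begin{runex}
The complex $X_1(\Delta)$ has $15$ vertices, and the fibre of $X_2(\Delta)$ over each of them is a simply connected complex with $14$ vertices. The lifts of an edge of $X_1(\Delta)$ are indexed by the vertices of the connected graph $K_{4,4,4}$, and each triangle has $8$ lifts. In $\mathbb F_2^3$ the corresponding graph would have no edges and triangles would not lift. This is where the hypothesis $c\geq 2$ enters.
\end{runex}

\section{Idempotents of infinite rank}
\label{sec:infinite}

Throughout this section $A$ is an independence algebra, $r$ is infinite and $c\ge2$. We write $\tau(x,y)$ for $\tau_p(x,y)$, as Lemma \ref{lem:square}(ii) permits. By Lemma \ref{lem:square}(iii), every section on a walk from $\iota$ has image of corank $c$.

We use Urbanik's classification \cite{Urb}; see also \cite[Section 3]{ABK}. It states that an independence algebra of rank at least $3$ has one of three types, according to its term operations of positive arity.
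\begin{itemize}
\item \emph{Group action type.} A group $G$ of permutations of $A$ preserves a subset $U$ and acts freely on $A\setminus U$. The operations are the constants from $U$ and the maps $(a_1,\dots,a_k)\mapsto a_ig$ with $g\in G$.
\item \emph{Linear type.} $A$ is a vector space over a division ring, and $U$ is a subspace. The operations are the maps $\sum\lambda_ia_i+u$ with $u\in U$.
\item \emph{Affine type.} This is defined like the linear type, with the restriction $\sum\lambda_i=1$.
\end{itemize}
In the first type, a subalgebra is a union of $U$ with some orbits, its corank is the number of orbits omitted, and homomorphisms are the equivariant maps that fix $U$ pointwise. In the linear (respectively affine) type, the non-empty subalgebras are the subspaces containing $U$ (respectively their cosets), and corank is codimension. Homomorphisms are then the linear (respectively affine) maps whose linear part fixes $U$ pointwise.

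\begin{lemma}
\label{lem:subdivide}
Let $c$ be infinite, let $x,y\perp p$, and let $Bx$ have corank $c$. Then there is $z\perp p$ such that $\gen{Bx\cup Bz}$ and $\gen{Bz\cup By}$ both have corank $c$.
\end{lemma}

\begin{proof}
In the group action type, let $J=\{j:x_j\ne y_j\}$. For $j\in J$ we have $y_j\notin Bx$ and $x_j\notin By$, because $p$ is injective on $Bx$ and on $By$. Elements with different subscripts lie in different orbits, as their images under $p$ do. If $|J|<c$, take $z=x$. Otherwise $|J|=c$, and we split $J$ into two sets $J_1,J_2$ of size $c$. Put $z_j=y_j$ for $j\in J_1$, and $z_j=x_j$ for all other $j$. Then $\gen{Bx\cup Bz}$ omits the orbits of the $y_j$ ($j\in J_2$), and $\gen{Bz\cup By}$ omits those of the $x_j$ ($j\in J_1$).

In the other two types, let $N$ be the kernel of the linear part of $p$. Each element of $A$ is uniquely the sum of an element of $Bx$ and an element of $N$, so $\dim N=c$. Write $N=N_1\oplus N_2$ with both summands of dimension $c$, and let $\rho:N\to N_1$ be the projection. Then $bz=bx+(by-bx)\rho$ defines a section $z$ of $p$. We have $Bx\cup Bz\subseteq Bx+N_1$ and $Bz\cup By\subseteq By+N_2$, and both right-hand sides are subalgebras of corank $c$.
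\end{proof}

\begin{lemma}
\label{lem:large}
If $r\le c$, then $e$ is flat.
\end{lemma}

\begin{proof}
Let $\gamma=(x^0,p^1,\dots,p^m,x^m)$ be a walk with $x^0=x^m=\iota$. By Lemma \ref{lem:subdivide} and \eqref{eq:cocycle}, we may assume that $m\ge2$ and that each $D_t=\gen{Bx^{t-1}\cup Bx^t}$ has corank $c$. Well-order $\Lambda\times\{1,\dots,m\}$ so that every element has fewer than $c$ predecessors. Recursively choose $z^t_j$ outside the subalgebra generated by $D_t$ and the elements chosen earlier; this is possible because $D_t$ has corank $c$. Put $z^t=(z^t_j)_{j\in\Lambda}$, and read superscripts modulo $m$.

By \ref{I1}, the family $z^t$ is independent over $D_t$. The families $z^t$ and $z^{t+1}$ together are independent over $Bx^t\subseteq D_t\cap D_{t+1}$, and all the $z^t_j$ together are independent. By \ref{I2}, each of the sets
\[
\{x^{t-1},z^t,x^t\},\qquad\{z^t,x^t,z^{t+1}\},\qquad\{z^1,\dots,z^m\}
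\]
has a common retraction; for the first two, extend the restrictions of $p^t$ to $D_t$ and to $Bx^t$. Applying \eqref{eq:cocycle} to these sets gives
\begin{align*}
\tau(\gamma)&=\prod_{t=1}^m\tau(x^{t-1},z^t)\,\tau(z^t,x^t)
=\tau(\iota,z^1)\,\tau(z^1,z^2)\cdots\tau(z^{m-1},z^m)\,\tau(z^m,\iota)\\
&=\tau(\iota,z^1)\,\tau(z^1,z^m)\,\tau(z^m,\iota)=1.\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem:local}
Let $f_0,\dots,f_m\in E$ have images of corank $c$. There exist a non-empty subalgebra $A'$ of rank less than $\kappa$ and a homomorphism $\theta:\End A'\to\End A$ with the following properties. Each $f_i$ restricts to an endomorphism $f_i'$ of $A'$, the image of $f_i'$ has corank $c$ in $A'$, and $f_i'\theta=f_i$.
\end{lemma}

\begin{proof}
In the group action type, $f_i$ moves only the points of $c$ orbits. Let $A'$ be the union of $U$ with these orbits and their images under $f_i$, for all $i$. Let $\theta$ extend each map by the identity on $A\setminus A'$.

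In the other two types, the linear part of $f_i$ is a projection. Its image $W_i\supseteq U$ has codimension $c$, and its kernel $N_i$ has dimension $c$. Since $f_i$ is idempotent, $af_i-a\in N_i$ for all $a\in A$. The subspace $W=\bigcap W_i$ has codimension less than $\kappa$. Let $A'$ be the sum of $U$, all the $N_i$, and a complement of $W$ in $A$. Let $A''$ be a complement of $A'\cap W$ in $W$. Then $A'$ has rank less than $\kappa$, and $A=A'\oplus A''$. Define $\theta$ by
\[
(a'+a'')(\alpha\theta)=a'\alpha+a''\qquad(a'\in A',\ a''\in A'',\ \alpha\in\End A').
\]
From $N_i\subseteq A'$ we see that $f_i$ preserves $A'$ and that the image of $f_i'$ has codimension $c$ in $A'$. From $A''\subseteq W_i$ we get $f_i'\theta=f_i$.
\end{proof}

\begin{lemma}
\label{lem:allflat}
The idempotent $e$ is flat.
\end{lemma}

\begin{proof}
Let $\gamma=(x^0,p^1,\dots,p^m,x^m)$ be a walk from $\iota$ to $\iota$. Apply Lemma \ref{lem:local} to $f_0=e$ and $f_t=p^tx^t$. By \eqref{eq:walk} we have $f_0f_1\cdots f_m=f_0$, and hence $f_0'f_1'\cdots f_m'=f_0'$. The image of $f_0'$ has corank $c$ in $A'$, and its rank is less than $\kappa$, so is finite or at most $c$. By Lemma \ref{lem:finite} or Lemma \ref{lem:large}, $f_0'$ is flat. Lemma \ref{lem:fitz} now gives
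\[
\ol{f_0'}\;\ol{f_1'}\cdots\ol{f_m'}=\ol{f_0'}\quad\text{in }\IG(E(\End A')).
\]
The homomorphism $\theta$ respects the relations \eqref{eq:IG}, so it induces a homomorphism from this semigroup to $\IG(E)$. Applying it, we obtain $\ol e\,\tau(\gamma)=\ol e$. As $\tau(\gamma)$ commutes with left multiplication, it is the identity on $\Omega_\iota=\IG(E)\,\ol e$.
\end{proof}

It remains to identify $G_e$. For sets, and more generally for strong independence algebras, the products of idempotents were described in \cite{Howie,FL2}. We argue directly.

\begin{lemma}
\label{lem:image}
We have $G_e=\Aut_\kappa B$.
\end{lemma}

\begin{proof}
Let $g\in\Aut B$ fix pointwise a subalgebra $D$ of corank less than $\kappa$ in $B$. Choose the basis of $B$ so that $D=\gen{b_j:j\notin F}$, where $|F|<\kappa$.

Suppose first that $c$ is finite, so that $F$ is finite. Let $\Delta$ be the complex of sets independent over $D$, a matroid complex of rank $|F|+c$. By Lemmas \ref{lem:sc} and \ref{lem:matroid}, there is an edge path in $X_{|F|}(\Delta)$ from $(b_j)_{j\in F}$ to $(b_jg)_{j\in F}$. Complete each frame on this path to a section by adjoining the $b_j$ with $j\notin F$. Consecutive sections have a common retraction by \ref{I2}, so $g\in G_e$.

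Suppose next that $c$ is infinite, so that $|F|\le c$. Choose $(z_j)_{j\in F}$ independent over $B$, and put $z_j=b_j$ for $j\notin F$. For $h\in\{1,g\}$, extend $h^{-1}$ to a homomorphism $A\to B$ that sends $z_j$ to $b_j$ for all $j\in F$. This is a common retraction of $h\iota$ and $z$, so again $g\in G_e$. Since $G_e$ is a group, we have proved that $\Aut_\kappa B\subseteq G_e$.

Conversely, let $g\in G_e$. By \eqref{eq:walk}, $g$ is the restriction to $B$ of a product of finitely many idempotents with images of corank $c$. In the group action and linear types, $g$ fixes pointwise the intersection of $B$ with these images, which has corank less than $\kappa$ in $B$.

In the affine type, the same reasoning shows that the linear part of $g$ fixes pointwise a subspace $W\supseteq U$ of codimension less than $\kappa$ in the space $B-B$. Pick $b\in B$. There is $h\in\Aut B$ that sends $bg$ to $b$ and moves at most two elements of some basis. Indeed, if $\gen{bg}=\gen b$, let $h$ replace $bg$ by $b$ in a basis containing $bg$; otherwise let $h$ interchange them in a basis containing both. Then $h\in\Aut_\kappa B$, and its linear part fixes pointwise a subspace $W'\supseteq U$ of codimension at most $2$ in $B-B$. So $gh$ fixes the subalgebra $b+(W\cap W')$ pointwise, and $g=(gh)h^{-1}\in\Aut_\kappa B$.
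\end{proof}

Proposition \ref{prop:flat} and Lemmas \ref{lem:finite}, \ref{lem:allflat} and \ref{lem:image} together prove part (i) of the Main Theorem.

\section{Idempotents of corank at most one}
\label{sec:corank1}

The arguments here are the ones familiar from the finite case \cite{BMM2,GR2}. If $c=0$, then $e$ is the identity and every walk from $\iota$ is constant, so $H_e$ is trivial by Proposition \ref{prop:flat}.

Let $c=1$. Since $\End A$ is regular, a theorem of Brittenham, Margolis and Meakin \cite{BMM1} identifies $H_e$ with the fundamental group of a component of the Graham--Houghton complex. The edges of this component are the idempotents joined to $e$ by a chain of $\mathcal R$- or $\mathcal L$-related idempotents. Its $2$-cells are the \emph{singular squares}. These are the arrays $(f_{ij})_{i,j\in\{1,2\}}$ of four distinct such idempotents, with $\mathcal R$-related entries in each row and $\mathcal L$-related entries in each column, for which some $\eps\in E$ satisfies
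\[
\eps f_{i1}=f_{i1},\ f_{i1}\eps=f_{i2}\ \ (i=1,2)\qquad\text{or}\qquad f_{1j}\eps=f_{1j},\ \eps f_{1j}=f_{2j}\ \ (j=1,2).
\]

Two $\mathcal L$-related idempotents have the same image. If $f\mathrel{\mathcal R}f'$, then the inclusion of $\im f$ and the restriction of $f'$ to $\im f$ are both sections of $f$, so $\im f$ and $\im f'$ have equal corank by Lemma \ref{lem:square}(iii). Hence in a singular square every $\im f_{ij}$ has corank $1$, and is a maximal proper subalgebra. Also $\eps\ne1$, so $\im\eps$ is a proper subalgebra.

In the first case $\im\eps\supseteq\im f_{i2}$, so these images are equal. Then $\eps=\eps f_{i2}=\eps f_{i1}\eps=f_{i1}\eps=f_{i2}$ for both values of $i$. In the second case $\im f_{11}=\im\eps=\im f_{12}$, which forces $f_{11}=f_{12}$. Both conclusions contradict the distinctness of the $f_{ij}$. The component is therefore a graph, and $H_e$ is free. This finishes the proof of the Main Theorem.

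\section{Matrices over rings}
\label{sec:rings}

To prove Theorem \ref{thm:rings}, let $A=R^n$ be the left module of rows, so that $\End A=M_n(R)$ and $B=R^r$. A finite set or sequence in $A$ is \emph{unimodular} if it is a basis of a free direct summand. Let $\Delta$ be the complex of unimodular sets. We verify the hypotheses of Proposition \ref{prop:criterion}, using the following two results.
\begin{itemize}
\item (Van der Kallen \cite[Theorem 2.6]{vdK}.) Let $R$ have stable rank $s$, and let $v$ be a unimodular sequence of length $k\ge0$ in $R^n$. The non-empty sequences $w$ in $R^n$ for which $(w,v)$ is unimodular, ordered by the subsequence relation, form an $(n-s-k-1)$-connected poset.
\item (Maazen \cite{Maazen}; see also \cite[Section 1.5]{CFP}.) If $R$ is a Euclidean domain, then $\Delta$ is Cohen--Macaulay of dimension $n-1$. In particular, $\Lk\sigma$ is $(n-|\sigma|-2)$-connected for every face $\sigma$.
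\end{itemize}
Fix a total order on $A$. Listing each face in increasing order exhibits the face poset of $\Lk v$ as a retract of van der Kallen's poset, so $\Lk v$ is also $(n-s-k-1)$-connected. Under either hypothesis of Theorem \ref{thm:rings}, then, $\Lk\sigma$ is $(r-|\sigma|)$-connected for every face $\sigma$. This gives $(\mathsf L_r)$.

Condition \ref{C1} is immediate. For \ref{C2}, let $x$ and $y$ be adjacent frames that differ in coordinate $j$, and let $C$ be a complement of the summand with basis $x_1,\dots,x_r,y_j$. Take $\eps$ to send $x_j$ to $y_j$, and to fix $C$ and the other elements of this basis.

For \ref{C3}, let $x\perp p$ and $K=\ker p$, so that $A=Bx\oplus K$ and $K\cong A/Bx$. This isomorphism shows that the isomorphism type of $A/Bx$ is the same for any two sections with a common retraction. Since $X_r(\Delta)$ is connected by Lemma \ref{lem:sc}, we conclude that $K\cong A/B\cong R^{n-r}$. Two sections of $p$ differ in each coordinate by an element of $K$. As $n-r\ge2$, every element of $K$ is a sum of two elements that each belong to a basis of $K$:
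\[
(\lambda_1,\lambda_2,\lambda_3,\dots)=(1,\lambda_2-1,0,\dots)+(\lambda_1-1,1,\lambda_3,\dots).
\]
If $k$ belongs to a basis of $K$, then $\{x_1,\dots,x_r,x_j+k\}$ is unimodular. Replacing $x_j$ by $x_j+k$ therefore gives an adjacent section of $p$. Thus \ref{C3} holds, and Theorem \ref{thm:rings} follows.

\begin{remark}
Without some hypothesis on $R$, the map $H_e\to\GL_r(R)$ need not be onto for $r=n-2$. Let $R$ be the ring of continuous complex functions on the sphere $S^5$, and take $n=5$, $r=3$. If $x,y\perp p$, then $p(y-x)$ has square zero and $x(1+p(y-x))=y$. So for $g\in G_e$ there is a null-homotopic map $M:S^5\to\GL_5(\mathbb C)$ with $\iota M=g\iota$. This $M$ is block triangular, with diagonal blocks $g$ and some $h\in\GL_2(R)$. Now $\pi_5(\GL_2(\mathbb C))$ is finite, while $\pi_5(\GL_3(\mathbb C))\cong\mathbb Z$ maps isomorphically to $\pi_5(\GL_5(\mathbb C))$. Hence $g$ is null-homotopic, and $G_e\ne\GL_3(R)$.
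\end{remark}

\section{Concluding remarks}

For a regular biordered set $E$, the free regular idempotent generated semigroup $\RIG(E)$ has the same maximal subgroups as $\IG(E)$ \cite[Theorem 3.6]{BMM1}. The Main Theorem therefore describes the maximal subgroups of $\RIG(E(\End A))$ as well.

Gray and Ru\v{s}kuc \cite{GR2} remarked that their proof did not yield a general criterion for $H_e$ to coincide with the corresponding subgroup of the original semigroup. Proposition \ref{prop:criterion} gives a sufficient condition of this kind for endomorphism monoids. It would be interesting to have a counterpart that accounts for the cases where the groups differ, such as the partition monoid, for which $H_e\cong\mathbb Z\times S_r$ \cite{EGMR}.

We leave two questions open. The first is whether Urbanik's classification can be removed from Section \ref{sec:infinite}, the only place where it is used. The second is to compute the kernel of $H_e\to\GL_r(R)$ for rings outside the range of Theorem \ref{thm:rings}.

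\end{document}
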